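\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Gnd}{\mathcal{G}_{n,d}}
\newcommand{\Pnd}{\mathcal{P}_{n,d}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}

\begin{document}

\title[Isoperimetric bounds for random regular graphs]
{A short proof of the Kolesnik--Wormald isoperimetric bounds
for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kolesnik and Wormald found, for each $d\ge3$, an explicit asymptotically
almost sure lower bound on the vertex isoperimetric number of a random
$d$-regular graph. We give a short proof of their theorem, with the same
constant. The expected number of $k$-sets with a boundary of given size is at
most a simple expression in binomial coefficients, and this expression
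decreases with the number $n$ of vertices. It therefore has to be estimated
only at $n=2k$, where the binomial theorem suffices. All degrees and all set
sizes are handled together. The same method proves their bound on edge
expansion.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns the expansion of random regular graphs, as measured by
their isoperimetric numbers. Our aim is to give a simple proof of the lower
bound on vertex expansion due to Kolesnik and Wormald~\cite{KW}, whose
notation we follow.

Consider a graph or multigraph $G$ with $n$ vertices, and a set $U$ of its
vertices. The \emph{vertex boundary} $\partial_V U$ consists of the vertices
outside $U$ that have a neighbour in $U$, and the \emph{edge boundary}
$\partial_E U$ consists of the edges between $U$ and its complement. The
\emph{vertex isoperimetric number} and, for $0<u\le1/2$, the
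\emph{$u$-edge isoperimetric number} are
\[
i_V(G)=\min_{0<|U|\le n/2}\frac{|\partial_V U|}{|U|},\qquad
i_{E,u}(G)=\min_{0<|U|\le un}\frac{|\partial_E U|}{|U|}.
\]
We write $\Gnd$ for a uniformly random simple $d$-regular graph on $n$
labelled vertices. An event occurs \emph{asymptotically almost surely}
(a.a.s.) if its probability tends to $1$ as $n\to\infty$, with $d$ fixed and
$dn$ even. Let $i_V(d)$ be the supremum of those $\ell$ for which
$i_V(\Gnd)\ge\ell$ a.a.s., and let $i_{E,u}(d)$ be the corresponding quantity
for $i_{E,u}$.

The main theorem of~\cite{KW} is as follows.

\begin{thm}[Kolesnik and Wormald]\label{t:vertex}
Let $d\ge3$, and let $s_d$ be the least positive root of
\begin{equation}\label{e:sd}
(2^d-1)^{s}=2^{d/2+s-1}(1-2s)^{1/2-s}s^{s}.
\end{equation}
Then $i_V(d)\ge 2s_d$.
\end{thm}

Our proof has three steps. In Section~\ref{s:model} we bound the probability,
in the pairing model, that the edges leaving a set end at prescribed points.
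The bound does not depend on the number of these edges, so the edge boundary
plays no further part.

In Section~\ref{s:size} we deduce a bound on the expected number of $k$-sets
with $j$ boundary vertices. The main idea is then to hold $k$ and $j$ fixed
and to \emph{vary $n$}. The ratio of two consecutive values shows that, in the
range of $j$ that matters, the bound is largest at $n=2k$ and decreases to
zero from there.

In Section~\ref{s:vertex} we check that the values at $n=2k$ are summable.
Theorem~\ref{t:vertex} then follows by dominated convergence.

For completeness, Section~\ref{s:asymp} derives the estimate for large degrees
that is given in~\cite{KW}.

\begin{cor}\label{c:asymp}
We have $i_V(d)\ge 1-2/d+O(d^{-2}\log d)$ as $d\to\infty$.
\end{cor}

In Section~\ref{s:edge}, which is not needed for Theorem~\ref{t:vertex}, the
same steps give the other theorem of~\cite{KW}.

\begin{thm}[Kolesnik and Wormald]\label{t:edge}
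Let $d\ge3$ and $0<u\le1/2$, and let $y_{d,u}$ be the least positive root of
\begin{equation}\label{e:ydu}
d^{d/2}u^{(d-1)u}(1-u)^{(d-1)(1-u)}
=(du-y)^{(du-y)/2}(d-du-y)^{(d-du-y)/2}y^y.
\end{equation}
Then $i_{E,u}(d)\ge y_{d,u}/u$.
\end{thm}

\section{Background}\label{s:background}

Bollob\'as~\cite{Bol88} proved the case $u=1/2$ of Theorem~\ref{t:edge} by a
first moment calculation in the pairing model, and both~\cite{KW} and the
present paper work in his framework. His constants have since been improved;
see Kostochka and Melnikov~\cite{KM93}, Amit and Linial~\cite{AL06},
Lampis~\cite{Lam12} and, for $d\in\{4,6,8\}$, Manurangsi~\cite{Man26}.

For vertex expansion, Tanner's inequality~\cite{Tan84} and Friedman's
eigenvalue theorem~\cite{Fri08} together give
$i_V(d)\ge1-8/d+O(d^{-2})$, which is weaker than Corollary~\ref{c:asymp}. In
the other direction, D\'{\i}az, Diner, Serna and Serra~\cite{DDSS} obtain
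upper bounds for small $d$ from a greedy algorithm, and compare them with
Theorem~\ref{t:vertex}.

The only earlier proof of Theorem~\ref{t:vertex} that we know of is the
original one. There, Stirling's formula turns the first moment into a function
of four variables, which is minimised in one variable and maximised in
another. To show that sets of size $n/2$ are the worst, a region of parameters
is divided into four parts and examined using first and second derivatives. In
one part, the degrees $d\le7$ need separate calculations. Sets of size $o(n)$
are covered by a further theorem, quoted from~\cite{HLW}. None of these steps
is required below.

We do keep several ideas from~\cite{KW}. Our factor $(2^d-1)^j$ is their
generating polynomial $((1+x)^d-1)^j$ evaluated at $x=1$, a choice that they
also make. They observe that the resulting exponent is nonincreasing in the
size of the edge boundary, and the second inequality in Lemma~\ref{l:pairing}
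is a finite form of this observation. The plan of comparing every set size
with the balanced case goes back to~\cite{Bol88,KW}. Bounding a squared double
factorial by a factorial is a standard device, used for example
in~\cite{Lam12}. The saving here comes from discarding the edge boundary at
the outset, and from making the comparison through $n$ instead of the size of
the set.

\section{Model for analysis}\label{s:model}

In the \emph{pairing model} $\Pnd$ there are $N=dn$ points, divided into $n$
cells of size $d$, and a perfect matching of the points is chosen uniformly at
random. Regarding cells as vertices and pairs as edges gives a $d$-regular
multigraph. We use the following standard fact (see~\cite{Bol80}
or~\cite{Wor99}): for fixed $d$, the probability that this multigraph is
simple tends to $e^{(1-d^2)/4}>0$, and conditioned on being simple it is
distributed as $\Gnd$. Thus a property that holds a.a.s.\ in $\Pnd$ also holds
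a.a.s.\ in $\Gnd$. No other result on random graphs is used, and all
probabilities below refer to $\Pnd$.

For a set $A$ of points, let $\Gamma(A)$ be the set of points outside $A$ that
are paired with points of $A$. We write $(x)_m=x(x-1)\cdots(x-m+1)$, and take
$(-1)!!=1$.

\begin{lem}\label{l:pairing}
Let $A$ and $B$ be disjoint sets of points, of sizes $a$ and $b$, where
$1\le a\le N/2$. Then
\[
\pr\big(\Gamma(A)=B\big)^2
\le 2a\binom{N}{a}^{-1}\binom{a}{b}\binom{N-a}{b}^{-1}
\le 2a\binom{N}{a}^{-1}.
\]
\end{lem}

\begin{proof}
The second inequality holds because $a\le N-a$. For the first, we may assume
that $a-b$ is even and nonnegative, as otherwise the probability is $0$. Put
$m=a+b\le2a$. The event says that $A\cup B$ is matched within itself, with no
pair inside $B$. There are $Q=(a)_b\,(a-b-1)!!$ such matchings of $A\cup B$,
and each occurs with probability $1/R$, where $R=(N-1)(N-3)\cdots(N-m+1)$. We
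have
\[
Q^2\le \big((a)_b\big)^2(a-b)!=a!\,(a)_b .
\]
Applying $x^2\ge x(x-1)$ to each factor of $R$ but the last, and then
$m(N-m+1)\ge N$, we also have
\[
R^2\ge (N)_m\,\frac{N-m+1}{N}\ge\frac{(N)_m}{m}
\ge\frac{(N)_a\,(N-a)_b}{2a}.
\]
Dividing the first bound by the second proves the lemma.
\end{proof}

\section{Bounds for sets of a given size}\label{s:size}

Fix $d\ge3$. For $1\le k\le n/2$ and $0\le j\le k$, let $X_{k,j}$ be the
number of sets $U$ of cells with $|U|=k$ and $|\partial_VU|=j$. If $A$ is the
set of $dk$ points in $U$, then $\partial_VU$ is the set of cells that meet
$\Gamma(A)$. There are $\binom{n-k}{j}(2^d-1)^j$ sets $B$ of points outside
$A$ that meet exactly $j$ cells. Also $\binom{dn}{dk}\ge\binom nk^d$, since
one way to choose $dk$ items is to take $k$ from each of $d$ groups of size
$n$. Summing the bound of Lemma~\ref{l:pairing} over $U$ and $B$ therefore
gives
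\begin{equation}\label{e:T}
\ex X_{k,j}\le
T_{k,j}(n):=\sqrt{2dk}\;(2^d-1)^j\binom{n-k}{j}\binom{n}{k}^{1-d/2}.
\end{equation}
We regard $T_{k,j}(n)$ as defined by this formula for every integer $n\ge2k$,
whatever the parity of $dn$.

\begin{lem}\label{l:mono}
Let $0<r\le1-2^{1-d/2}$, and fix integers $k\ge1$ and $0\le j\le rk$. Then
$T_{k,j}(n)$ is nonincreasing for $n\ge2k$, and tends to $0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $n>2k$ and put $v=k/n$. Then
\[
\frac{T_{k,j}(n)}{T_{k,j}(n-1)}
=\frac{n-k}{n-k-j}\left(\frac{n-k}{n}\right)^{d/2-1}
\le\frac{(1-v)^{d/2}}{1-(1+r)v}.
\]
The inequality $(1-v)^{d/2}\le1-(1+r)v$ is trivial at $v=0$, and at $v=1/2$ it
is the hypothesis on $r$. Its left side is convex and its right side is
linear, so it holds for all $v\in[0,1/2]$. Hence the ratio is at most $1$.

Since $1-2^{-x}<x$ for $x>0$, we have $r<d/2-1$. Thus
$T_{k,j}(n)=O(n^{j-(d/2-1)k})$ tends to $0$.
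\end{proof}

\section{The lower bound for the vertex isoperimetric number}\label{s:vertex}

Squaring~\eqref{e:sd} and substituting $r=2s$ shows that $r_d:=2s_d$ is the
least positive solution of $g(r)=1$, where
\[
g(r)=\frac{(2^d-1)^r}{2^{d-2}\,r^r(1-r)^{1-r}}.
\]
With $0^0=1$, the function $g$ is continuous on $[0,1]$. We first check that
Lemma~\ref{l:mono} applies to every $r\in(0,r_d)$.

\begin{lem}\label{l:root}
We have $0<r_d<1-2^{1-d/2}$, and $g<1$ on $[0,r_d)$.
\end{lem}

\begin{proof}
Put $w=2^{1-d/2}\in(0,1)$. As $g(0)=2^{2-d}<1$, it is enough to show that
$g(1-w)>1$. Now $2^d-1>2^d(1-w)$ and $2^dw=4/w$, so
\[
g(1-w)>\frac{2^{d(1-w)}}{2^{d-2}\,w^w}=\frac{4}{(2^dw)^w}
=4^{1-w}w^w\ge(4/e)^{1-w}>1,
\]
where we used $w\log w\ge w-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vertex}]
Fix $0<r<r_d$. Put $D=2^d-1$ and $x=r/(D(1-r))$. Since $r<1-2^{-d}$ we have
$x<1$, and so the binomial theorem gives
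\[
\sum_{0\le j\le rk}\binom kjD^j\le x^{-rk}(1+Dx)^k
=\big(2^{d-2}g(r)\big)^k.
\]
Together with $\binom{2k}{k}\ge4^k/(2k)$ and $g(r)<1$, this yields
\begin{equation}\label{e:dominate}
\sum_{k\ge1}\ \sum_{0\le j\le rk}T_{k,j}(2k)
\le\sqrt d\,\sum_{k\ge1}(2k)^{(d-1)/2}g(r)^k<\infty.
\end{equation}
By~\eqref{e:T} and the union bound,
\[
\pr\big(i_V(\Pnd)\le r\big)
\le\sum_{1\le k\le n/2}\ \sum_{0\le j\le rk}T_{k,j}(n).
\]
By Lemmas~\ref{l:mono} and~\ref{l:root}, each term on the right tends to $0$
as $n\to\infty$, and is at most the corresponding term $T_{k,j}(2k)$ of the
convergent series~\eqref{e:dominate}. By dominated convergence, the sum tends
to $0$. Hence $i_V(\Gnd)>r$ a.a.s. As $r<r_d$ was arbitrary,
$i_V(d)\ge r_d=2s_d$.
\end{proof}

\section{Asymptotics for large $d$}\label{s:asymp}

Let $H(x)=-x\log x-(1-x)\log(1-x)$ be the entropy function. It is continuous
and concave on $[0,1]$.

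\begin{proof}[Proof of Corollary~\ref{c:asymp}]
Put $z=1-r_d$. Taking logarithms in $g(r_d)=1$ gives
\[
zd\log2=2\log2+H(z)+r_d\log(1-2^{-d}).
\]
The right side is bounded, so $z=O(1/d)$, and hence $H(z)=O(d^{-1}\log d)$.
Substituting this back gives $z=2/d+O(d^{-2}\log d)$. Now apply
Theorem~\ref{t:vertex}.
\end{proof}

\section{A note on edge expansion}\label{s:edge}

For the edge boundary we use the first inequality of Lemma~\ref{l:pairing},
and vary the number $N$ of points instead of the number of cells.

\begin{proof}[Proof of Theorem~\ref{t:edge}]
Put $\beta=1-2/d$ and
\[
\psi(t)=uH(t)+(1-u)H\Big(\frac{ut}{1-u}\Big)-\beta H(u),\qquad 0\le t\le1.
\]
When $y=dut$, the logarithm of the left side of~\eqref{e:ydu} minus that of
the right side is $(d/2)\psi(t)$. So $y_{d,u}/u=dt_0$, where $t_0$ is the
least positive zero of $\psi$. The function $\psi$ is concave, with
$\psi(0)=-\beta H(u)<0$ and $\psi(1-u)=(1-\beta)H(u)$. Therefore
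\[
\psi\big(\beta(1-u)\big)\ge(1-\beta)\psi(0)+\beta\psi(1-u)=0,
\]
and so $0<t_0\le\beta(1-u)$. Fix $0<t<t_0$.

Let $1\le k\le un$, $a=dk$ and $0\le b\le ta$, and note that
$N\ge N_a:=\lceil a/u\rceil$. Let $Y_{k,b}$ be the number of sets $U$ of $k$
cells with $|\partial_EU|=b$. If $A$ is the set of points in $U$, then
$|\partial_EU|=|\Gamma(A)|$, so there are $\binom{N-a}{b}$ possibilities for
$\Gamma(A)$. There are $\binom nk\le\binom Na^{1/d}$ choices of $U$, and so
Lemma~\ref{l:pairing} gives
\[
(\ex Y_{k,b})^2\le
S_{a,b}(N):=2a\binom ab\binom{N-a}{b}\binom Na^{-\beta}.
\]

Hold $a$ and $b$ fixed. For any integer $N>N_a$, put $v=a/N\le u$. Then
$b/N\le tv\le\beta v(1-v)$, so by Bernoulli's inequality
\[
\frac{S_{a,b}(N)}{S_{a,b}(N-1)}
=\frac{(1-v)^{1+\beta}}{1-v-b/N}
\le\frac{(1-v)^\beta}{1-\beta v}\le1.
\]
Thus $S_{a,b}(N)\le S_{a,b}(N_a)$. Moreover,
$S_{a,b}(N)=O(N^{b-\beta a})$ tends to $0$, because $t<\beta$.

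It remains to estimate $S_{a,b}(N_a)$. We use the standard estimate
$\log\binom pq=pH(q/p)+O(\log(p+1))$. The derivative of $pH(q/p)$ with respect
to $p$ is $-\log(1-q/p)$, which is bounded for $q/p\le\max\{t,1/2\}$, so
replacing $N_a$ by $a/u$ in the entropy terms costs only $O(1)$. Hence
\[
\log S_{a,b}(N_a)=\frac au\,\psi(b/a)+O(\log a),
\]
uniformly for $0\le b\le ta$. The maximum of $\psi$ on $[0,t]$ is negative, so
the numbers $S_{dk,b}(N_{dk})^{1/2}$, for $k\ge1$ and $0\le b\le tdk$, have a
finite sum. By dominated convergence,
\[
\pr\big(i_{E,u}(\Pnd)\le dt\big)
\le\sum_{1\le k\le un}\ \sum_{0\le b\le tdk}S_{dk,b}(dn)^{1/2}
\longrightarrow0.
\]
As $t<t_0$ was arbitrary, $i_{E,u}(d)\ge dt_0=y_{d,u}/u$.
\end{proof}

\end{document}
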